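# Dimer Coverings and the Genuine Multipartite Entanglement of Frustrated Quantum Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near-maximal genuine multipartite entanglement has been reported in two highly frustrated spin models and proposed as a signature of strong frustration. We prove it for a general class of systems. We first show that every time-reversal-invariant pure state of spin-1/2 particles is dominated by a random dimer covering: for all bipartitions at once, twice the largest Schmidt weight, minus one, is at most the probability that no dimer crosses the cut. We deduce that the generalized geometric measure of such states tends to its maximum, 1/2, whenever their spatial symmetry mixes pairs of sites well. The class includes fully frustrated and dilute antiferromagnets with unsolved ground states. For exchange-symmetric states the bound is sharp at every size. Frustration alone does not suffice: the measure can vanish while the frustration degree tends to one.

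## I. Introduction

Entanglement is a standard probe of quantum many-body systems [1]. Frustrated magnets are of particular interest, because their degenerate ground spaces can support correlations shared by all the spins. Such correlations are quantified by the generalized geometric measure (GGM) [2]. A lower bound on the GGM is difficult to prove, since it must hold for exponentially many bipartitions.

Jindal, Rane, Dhar, Sen(De), and Sen [3] studied the GGM of six frustrated models, two of them highly frustrated. For the Ising gas of $2m$ spins they obtained $(m-1)/(2m-1)$. For the resonating valence bond (RVB) gas they found a numerical trend toward $1/2$. They concluded that highly frustrated systems are near-maximally genuinely multipartite entangled.

Other work has treated particular lattices numerically [4], or has shown that isotropic RVB states have nonzero GGM [5]. A numerical study of a bosonic chain found that frustration need not favor a large GGM [6]. Spatial symmetry has been used to bound pair entanglement [7] and entanglement entropy [8] from above.

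Closest in method is the recent theorem of Bakshi, Basu, Kothari, and Li [9], conjectured by Apte, Parekh, and Sud [10]. It implies that the singlet fractions $s_{ij}$ of any state satisfy
$$\sum_{i<j} w_{ij}(2s_{ij}-1)\le \max_M\sum_{\{i,j\}\in M}w_{ij}\tag{1}$$
for all $w_{ij}\ge0$, where $M$ ranges over matchings. This constrains pairs of spins and gives no lower bound on the GGM.

In this paper we extend Eq. (1) from pairs to arbitrary subsets of spins (Theorem 1). We then prove near-maximal GGM for every time-reversal-invariant state with a sufficiently mixing symmetry (Theorem 3), whatever the form of the interactions. Theorem 2 gives the optimal bound under full exchange symmetry. It shows that the Ising gas has the *lowest* GGM in its class. We also solve the RVB gas exactly, and show that the conclusion of Ref. [3] fails without a further hypothesis.

Section II defines the measure and the relevant states. Section III discusses frustration, cooling, and symmetry. Section IV proves the dimer bound, Sec. V applies it, and Sec. VI concludes.

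## II. Genuine multipartite entanglement of Kramers states

Let $V$ be a set of $N$ spin-1/2 particles, and let $\phi$ be a pure state of the spins in $W\subseteq V$. For $A\subseteq V$, let $\lambda_\phi(A)$ be the largest eigenvalue of the reduced state on $A\cap W$. It is also the largest squared overlap of $\phi$ with a state that is a product across the cut. We say that $A$ *splits* $W$ if $A\cap W$ and $W\setminus A$ are both nonempty. Otherwise $\lambda_\phi(A)=1$. We also write
$$g_\phi(A)=\max\{2\lambda_\phi(A)-1,\,0\}.$$
The GGM of a state $\psi$ on $V$ is [2]
$$\mathcal G(\psi)=1-\max_{A\text{ splits }V}\lambda_\psi(A)\le\tfrac12 .$$

For each $A$, choose a leading Schmidt pair $u_A,v_A$ of $\phi$, on $W\cap A$ and $W\setminus A$ respectively. Put $\Phi_A=u_A\otimes v_A$, with the phase fixed by $\langle\Phi_A|\phi\rangle=\sqrt{\lambda_\phi(A)}$.

We call $\phi$ a **Kramers state** if either of the following holds:

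- It is invariant, up to a phase, under time reversal $\Theta=(\bigotimes_j i\sigma^y_j)\,\mathcal K$, where $\mathcal K$ is complex conjugation.
- It is a common eigenvector of the global spin flips $\bigotimes_j\sigma^x_j$ and $\bigotimes_j\sigma^z_j$.

Time reversal was related to multiqubit entanglement in Ref. [11]. We need two elementary facts.

**(K1)** A Kramers state has an even number of spins. Indeed, for odd $|W|$ we have $\Theta^2=-1$, and the two flips anticommute.

**(K2)** If $A$ splits $W$ and $\lambda_\phi(A)>1/2$, then $u_A$ and $v_A$ are Kramers states. Indeed, the symmetry operators factorize across the cut, so their factors commute with the reduced states. An eigenvalue above $1/2$ is simple, so its eigenvector inherits the symmetry.

## III. Frustration, cooling, and symmetry

### A. Frustration degree

The frustration degree $\mathcal F$ [3,12] is evaluated in a ground state of the Ising limit $\sum_{i<j}J_{ij}s_is_j$. It is the ratio of the positive energy contributions to the modulus of the negative ones. If $E_0$ is the classical ground energy and $J_{\rm tot}=\sum_{i<j}|J_{ij}|$, then
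$$\mathcal F=\frac{J_{\rm tot}-|E_0|}{J_{\rm tot}+|E_0|}.$$
Suppose that $\sum_j|J_{ij}|=d$ for every $i$, and that the lowest eigenvalue of the matrix $J$ is at least $-\mu$. Then $|E_0|\le N\mu/2$, so
$$\mathcal F\ge\frac{d-\mu}{d+\mu}.\tag{2}$$

### B. Cooled states

A cooled state is the normalized projection of a product state onto the ground space [12]. Reference [3] maximizes the GGM over the initial state, so a lower bound for one initial state also bounds the optimized quantity.

The following are Kramers states.

1. Any singlet.
2. Any nondegenerate eigenstate of a Hamiltonian whose terms each involve an even number of spins. This includes all two-body Hamiltonians in zero field.
3. The state cooled from $|+\rangle^{\otimes N}$, where $|+\rangle\propto|0\rangle+|1\rangle$, in any zero-field Ising model with $J_{ij}\in\{0,\pm1\}$ and odd coordination numbers.

In the third case the cooled state is the equal superposition of the ground configurations, so it is invariant under $\bigotimes\sigma^x$. Moreover,
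$$\prod_{\rm bonds}J_{ij}s_is_j=\Big(\prod_{\rm bonds}J_{ij}\Big)\prod_is_i ,$$
and the left side is determined by the energy. Hence $\prod_i s_i$ is the same in all ground configurations.

### C. Mixing parameter

Let $\Gamma$ be a group of permutations of $V$. A state $\psi$ is *$\Gamma$-symmetric* if every $\gamma\in\Gamma$ maps it to itself up to single-spin unitaries. Then $\lambda_\psi(\gamma A)=\lambda_\psi(A)$. The states in items 2 and 3 inherit the permutation symmetries of their Hamiltonians, including those accompanied by local spin flips.

Suppose that $\Gamma$ is transitive. Each orbit of an unordered pair of distinct sites is the edge set of a regular graph, called an *orbital graph*. Divide its adjacency matrix by its degree. The **mixing parameter** $\eta$ is the smallest nonnegative number that bounds the second largest eigenvalue of every such matrix. If all pairs of sites are equivalent under $\Gamma$, then $\eta=0$.

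Let $|A|=\alpha N$, and let $X=\gamma A$ with $\gamma$ uniformly random. For $i\ne j$, let $T$ be the normalized adjacency matrix of the orbit of $\{i,j\}$. Then
$$\Pr(i\in X)=\alpha,\qquad \Pr(i,j\in X)=\frac{\langle 1_A,T1_A\rangle}{N}\le\alpha^2+\eta\,\alpha(1-\alpha).\tag{3}$$

## IV. Monogamy across all bipartitions

Fix a state $\phi$ on $W$, and abbreviate $\lambda_A=\lambda_\phi(A)$. For two cuts $A$ and $B$, let $\lambda'_k$ and $\lambda''_k$ be the Schmidt weights of $u_A$ and $v_A$ across $B$, in decreasing order and padded with zeros. Define
$$q(A,B)=\sum_k\lambda'_k\lambda''_k .$$
Clearly $q\le\min(\lambda_1',\lambda_1'')$. If both leading weights exceed $1/2$, then $q\le\lambda_1'\lambda_1''+(1-\lambda_1')(1-\lambda_1'')$. Together these give
$$2q(A,B)-1\le g_{u_A}(B)\,g_{v_A}(B).\tag{4}$$

**Lemma.** *Let $\mathcal C$ be a nonempty family of cuts with weights $w_A>0$, and put $Z=\sum_{A\in\mathcal C}w_A\lambda_A$. Then*
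$$Z^2\le\sum_{A,B\in\mathcal C}w_Aw_B\sqrt{\lambda_A\lambda_B}\,|\langle\Phi_A|\Phi_B\rangle|\le\sum_{A,B\in\mathcal C}w_A\lambda_A\,w_B\,q(A,B).\tag{5}$$

*Proof:* The first inequality is Cauchy–Schwarz, applied to $Z=\langle\phi|\sum_Aw_A\sqrt{\lambda_A}\,\Phi_A\rangle$.

For the second, divide $W$ into four parts: inside both cuts, inside $A$ only, inside $B$ only, and outside both. Label their basis states by $a,b,c,d$. Then
$$\langle\Phi_A|\Phi_B\rangle=\sum_{a,b,c,d}\overline{u_A(a,b)}\;v_B(b,d)\;\overline{v_A(c,d)}\;u_B(a,c).$$
This is the trace of a product of four matrices. Horn's inequality [13] gives $|\mathrm{tr}(M_1M_2M_3M_4)|\le\sum_k\prod_{j}s_k(M_j)$, where the singular values $s_k$ are in decreasing order. Here the squared singular values are the Schmidt weights of the four factors.

Pair $u_A$ with $v_A$, pair $u_B$ with $v_B$, and apply Cauchy–Schwarz:
$$|\langle\Phi_A|\Phi_B\rangle|\le\sqrt{q(A,B)\,q(B,A)}.$$
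Finally, use
$$\sqrt{\lambda_Aq(A,B)\,\lambda_Bq(B,A)}\le\tfrac12\big[\lambda_Aq(A,B)+\lambda_Bq(B,A)\big]$$
and sum over $A$ and $B$. ∎

A *dimer covering* of $W$ is a partition of $W$ into pairs, which need not be lattice neighbors. It *respects* $B$ if no pair has exactly one member in $B$.

**Theorem 1.** *Let $\phi$ be a Kramers state on $W$. For all weights $w_B\ge0$ on subsets of spins,*
$$\sum_Bw_B\,g_\phi(B)\le\max_M\sum_{B:\ M\text{ respects }B}w_B,\tag{6}$$
*where $M$ ranges over the dimer coverings of $W$. Equivalently, there is a single random dimer covering $M$ such that*
$$\lambda_\phi(B)\le\tfrac12+\tfrac12\Pr(M\text{ respects }B)\qquad\text{for every }B .$$

*Proof:* We use induction on $|W|$, which is even by (K1). Let $\mathcal C$ consist of the sets $B$ that split $W$ and have $w_B>0$ and $\lambda_B>1/2$.

If $\mathcal C$ is empty, only sets that do not split $W$ contribute to the left side of Eq. (6). Every covering respects these sets, so the claim holds. This includes the case $|W|=2$, by (K1) and (K2).

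Otherwise, Eq. (5) provides an $A\in\mathcal C$ with
$$\sum_{B\in\mathcal C}w_B\lambda_B\le\sum_{B\in\mathcal C}w_B\,q(A,B).$$
By Eq. (4),
$$\sum_Bw_B\,g_\phi(B)\le\sum_Bw_B\,g_{u_A}(B)\,g_{v_A}(B).$$
We have extended the sums to all $B$. This is allowed because a set that does not split $W$ contributes $w_B$ to both sides, while any other set outside $\mathcal C$ contributes zero to the left side.

By (K2), $u_A$ and $v_A$ are Kramers states on fewer spins. Apply the induction hypothesis to $u_A$, with weights $w_Bg_{v_A}(B)$, to obtain a covering $M_1$ of $W\cap A$. Then apply it to $v_A$, with weights $w_B\mathbf 1[M_1\text{ respects }B]$, to obtain a covering $M_2$ of $W\setminus A$. The covering $M_1\cup M_2$ proves Eq. (6).

The second formulation follows from the minimax theorem for finite zero-sum games. ∎

Restricting Eq. (6) to pairs recovers Eq. (1). To see this, add an uncoupled spin if $N$ is odd, and choose a time-reversal-invariant maximizer of the left side of Eq. (1). The proof in Ref. [9] also proceeds by projecting and inducting on the remaining spins. The new ingredient here is the Lemma, which handles cuts that cross arbitrarily and retains both Schmidt factors.

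For a $\Gamma$-symmetric Kramers state, choosing the weights to be the distribution of $\gamma A$ gives
$$\mathcal G\ge\tfrac12\min_{A\text{ splits }V}\ \min_M\ \Pr_\gamma(M\text{ does not respect }\gamma A).\tag{7}$$
Thus the GGM is at least half the unavoidable fraction of violated constraints in a classical dimer problem.

## V. Pattern of the GGM in symmetric models

### A. Exchange-symmetric gases

**Theorem 2.** *Let a Kramers state be symmetric under all permutations of a set $L$ of $n\ge2$ spins. Then every cut $A$ that splits $L$ satisfies*
$$\lambda(A)\le\frac12+\frac1{2(n-1)} .$$
*In particular, every permutation-symmetric Kramers state of $2m$ spins has $\mathcal G\ge(m-1)/(2m-1)$.*

*Proof:* Put $k=|A\cap L|$, and apply a uniformly random permutation of $L$ to $A$. Fix a covering with $p$ dimers inside $L$.

For the covering to respect the permuted set, the membership of the other $n-2p$ spins of $L$ is forced by their partners outside $L$. The remaining choice is a fixed number $j$ of the $p$ internal dimers. Hence the probability is either zero or $\binom pj/\binom nk$. By Theorem 1, it suffices to bound this by $1/(n-1)$.

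If $j=0$ or $j=p$, it is at most $1/n$. If $0<j<p$, put $j'=\min(j,p-j)$. Then
$$\binom{2p}{2j}\Big/\binom pj=\prod_{l=0}^{j'-1}\frac{2p-1-2l}{2l+1}\ge2p-1 .$$
Now pass from $\binom{2p}{2j}$ to $\binom nk$ by adding the forced spins one at a time. At each intermediate coefficient $\binom{n'}{k'}$ we have $2\le k'\le n'-2$, so the next step multiplies it by at least $n'/(n'-1)$. These factors telescope, giving $\binom nk\ge(n-1)\binom pj$. ∎

The Ising gas attains the bound [3]. Its value is therefore the optimal lower bound for all permutation-symmetric Kramers states, whatever the spin anisotropy or multispin terms of the Hamiltonian. For models with several species of exchangeable spins, the theorem controls every cut that is not a union of species.

### B. The RVB gas

The RVB gas has $m$ black and $m$ white spins and is symmetric within each color. It is thus the unique singlet in $\mathrm{Sym}^m\otimes\mathrm{Sym}^m$, where $\mathrm{Sym}^m$ is the symmetric subspace of $m$ spins. The black–white cut has $\lambda=1/(m+1)$ [14], so Theorem 2 already proves that $\mathcal G\to1/2$.

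The exact value can also be found. Let $A$ contain $a$ black and $b$ white spins. If $\lambda(A)>1/2$, rotational invariance forces its leading Schmidt vector to be a singlet in $\mathrm{Sym}^a\otimes\mathrm{Sym}^b$. Hence $a=b$.

After applying $i\sigma^y$ to each white spin, the singlet of $\mathrm{Sym}^a\otimes\mathrm{Sym}^a$ has coefficient matrix $\Pi_a/\sqrt{a+1}$, up to a phase, where $\Pi_a$ projects onto $\mathrm{Sym}^a$. Since $\Pi_m(\Pi_a\otimes\Pi_{m-a})=\Pi_m$, the squared overlap with the product of the two singlets is
$$\frac{m+1}{(a+1)(m-a+1)} .$$
For $1\le a\le m-1$ this is largest at $a=1$, where it equals the known pair singlet fraction $(m+1)/2m$ [15]. Therefore, for $m\ge2$,
$$\mathcal G=\frac{m-1}{2m}.$$
At 16 spins this is $7/16$, in agreement with the numerical value $0.44$ of Ref. [3].

### C. Systems with a mixing symmetry

We now drop exchange symmetry. Equation (7) is then insufficient by itself. For example, on the binary vector space $\mathbb F_2^r$, the covering by pairs $\{x,x+t\}$, with $t\ne0$ fixed, respects about half of all hyperplanes. The following theorem overcomes this obstruction.

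**Theorem 3.** *Let $\psi$ be a Kramers state of $N$ spins, symmetric under a transitive group with mixing parameter $\eta$. Then $\mathcal G(\psi)\ge(1-\eta)/4$. Moreover, if $0<\delta\le1/2$ and*
$$\eta\le\frac{\delta^4}{512},\qquad N\ge(2/\delta)^{66/\delta^3},$$
*then $\mathcal G(\psi)>\frac12-\delta$. In particular,*
$$\tfrac12-\mathcal G(\psi)=O\big(\eta^{1/4}+(\log N)^{-1/4}\big),$$
*with a universal constant.*

*Proof:* Fix a cut $A_0$ of size $\alpha N$, with $0<\alpha\le1/2$. Let $X=\gamma A_0$ for uniformly random $\gamma$, and write $\mathbb E$ for the average over $X$.

*Step 1: Small cuts.* Apply Theorem 1 with the distribution of $X$ conditioned on containing a fixed site $i$. A covering can respect $X$ only if $X$ also contains the partner of $i$. By Eq. (3),
$$g_\psi(A_0)\le\alpha+\eta(1-\alpha)\le\frac{1+\eta}{2}.$$
This proves the first assertion.

For the second, suppose that $\lambda_\psi(A_0)\ge\frac12+\delta$. The same inequality gives $\alpha\ge2\delta-\eta\ge\delta$. Set
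$$\varepsilon=\delta^3/64,\qquad n_k=N(\alpha/2)^k .$$
The hypotheses imply $\eta\le\varepsilon\delta/8$, and $n_k\ge8/(\varepsilon\delta)$ for all $k\le1/\varepsilon+2$.

*Step 2: Statistics of the random cut.* Let $W$ be any set with $|W|\ge8/(\varepsilon\delta)$. By Eq. (3),
$$\mathrm{Var}\,|X\cap W|\le\alpha\big(|W|+\eta|W|^2\big)\le\frac\varepsilon4\,\alpha^2|W|^2 .$$
Call $X$ *balanced for $W$* if $|X\cap W|$ is within $\alpha|W|/2$ of its mean $\alpha|W|$. Both parts of $W$ then have size at least $\alpha|W|/2$. By Chebyshev's inequality, $X$ is unbalanced with probability at most $\varepsilon$.

For a dimer covering of $W$, let $c$ be the number of dimers split by $X$. Equation (3) gives $\mathbb Ec\ge\alpha|W|(1-\eta)/2$. Since $c\le|X\cap W|$, the variance bound also gives
$$\mathbb Ec\le\alpha|W|\Big[\Pr(c>0)+\frac{\sqrt\varepsilon}2\Big].$$
These two estimates bound $\Pr(c=0)$. By Theorem 1, every Kramers state $y$ on $W$ therefore satisfies
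$$\mathbb E\,g_y(X)\le\frac{1+\eta+\sqrt\varepsilon}{2}.\tag{8}$$

*Step 3: Choice of scale.* Let $F_k$ be the maximum of $\mathbb E\lambda_\phi(X)$ over all Kramers states $\phi$ on sets of at least $n_k$ sites. No spatial symmetry is required of these states.

The sequence $F_k$ is nondecreasing and lies in $[\frac12+\delta,1]$. Hence $F_{k+2}\le F_k+\varepsilon$ for some $k\le1/\varepsilon$. Put $a=F_k$, and let $\phi$, on a set $W$, attain this maximum. From now on, $\lambda_X$, $\Phi_X$, and $q$ refer to $\phi$.

Let $\mathcal C$ be the family of cuts $X$ that are balanced for $W$ and have $\lambda_X>1/2$. Then
$$\mathbb E\big[(2\lambda_X-1)\mathbf 1_{X\in\mathcal C}\big]\ge2\delta-\varepsilon>0.\tag{9}$$
Draw $A\in\mathcal C$ independently of $X$, with probability proportional to $\Pr(X=A)\,\lambda_A$. Write $\widetilde{\mathbb E}$ for the joint average, and define
$$\lambda'=\lambda_{u_A}(X),\qquad\lambda''=\lambda_{v_A}(X),\qquad \ell=\frac{\lambda'+\lambda''}2,\qquad q=q(A,X).$$
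Both $u_A$ and $v_A$ are Kramers states on at least $n_{k+1}$ sites. Thus, for each $A$, both $\mathbb E\lambda'$ and $\mathbb E\lambda''$ are at most $a+\varepsilon$, and
$$D(A):=a+\varepsilon-\mathbb E\ell\ge0 .$$

*Step 4: A variational inequality.* Put $K=\mathbb E|\Phi_X\rangle\langle\Phi_X|$. Let $R$ be the real vector space of vectors that obey the same Kramers eigenvalue equations as $\phi$.

For a unit vector $\xi\in R$ we have $\langle\xi|K|\xi\rangle\le\mathbb E\lambda_\xi(X)\le a$, with equality at $\xi=\phi$. Consequently
$$\mathrm{Re}\langle\xi|K|\phi\rangle=a\,\mathrm{Re}\langle\xi|\phi\rangle\qquad(\xi\in R).$$
By (K2), the projector onto $u_A$ commutes with the Kramers symmetry, so $\Phi_A\in R$. Taking $\xi=\Phi_A$ gives
$$a\le\mathbb E\Big[\sqrt{\lambda_X/\lambda_A}\;|\langle\Phi_A|\Phi_X\rangle|\Big].$$

Now average over $A$. By the second inequality in Eq. (5), the terms with $X\in\mathcal C$ contribute at most $\widetilde{\mathbb E}[q\,\mathbf 1_{X\in\mathcal C}]$.

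For the other terms, $\Phi_X$ is a product across $X$, so $|\langle\Phi_A|\Phi_X\rangle|\le\sqrt{\lambda'\lambda''}\le\ell$. Also $\lambda_X\le\lambda_A$ if $X\notin\mathcal C$ is balanced, and $\lambda_X\le2\lambda_A$ in all cases. Hence
$$a\le\widetilde{\mathbb E}\big[q\,\mathbf 1_{X\in\mathcal C}+\ell\,\mathbf 1_{X\notin\mathcal C}\big]+\varepsilon .$$
By the definition of $D$, this is
$$\widetilde{\mathbb E}\big[(\ell-q)\mathbf 1_{X\in\mathcal C}\big]+\widetilde{\mathbb E}D\le2\varepsilon.\tag{10}$$

*Step 5: A nearly unentangled cut.* Let $\omega=\max\{2q-1,0\}$ if $X\in\mathcal C$ and $X$ is balanced for $W\cap A$. Otherwise let $\omega=0$.

Equation (5) gives $\widetilde{\mathbb E}[q\,\mathbf 1_{X\in\mathcal C}]\ge\mathbb E[\lambda_X\mathbf 1_{X\in\mathcal C}]$. Together with Eq. (9) and Step 2, this yields
$$\widetilde{\mathbb E}\,\omega\ge2\delta-2\varepsilon\ge\delta .$$

We always have $\ell\ge q$. When $q>1/2$, the numbers $g'=2\lambda'-1$ and $g''=2\lambda''-1$ are positive, and Eq. (4) gives
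$$\ell-q\ge\frac{g'+g''-2g'g''}4\ge\frac{g'g''(1-g')}4\ge\frac{(2q-1)(1-\lambda')}2 .$$
Since $\omega\le1$, Eq. (10) now implies
$$\widetilde{\mathbb E}\big[\omega\,(1-\lambda'+2D)\big]\le4\varepsilon .$$
There is therefore a choice of $A$, and a value $B$ of $X$, for which $\omega>0$ and
$$1-\lambda_{u_A}(B)+2D(A)\le\zeta:=\frac{4\varepsilon}\delta=\frac{\delta^2}{16}.$$
For this $A$, the state $u=u_A$ satisfies
$$\mathbb E\lambda_u(X)=2\,\mathbb E\ell-\mathbb E\lambda''\ge a-\zeta,\qquad\lambda_u(B)\ge1-\zeta .$$

*Step 6: Contradiction.* Let $y\otimes z$ be the leading Schmidt vector of $u$ across $B$. Since $B$ is balanced for $W\cap A$, both factors are Kramers states on at least $n_{k+2}$ sites. Thus $\mathbb E\lambda_y(X)$ and $\mathbb E\lambda_z(X)$ are at most $a+\varepsilon$.

The trace distance between $u$ and $y\otimes z$ is at most $\sqrt\zeta$, so their largest Schmidt weights across any cut differ by at most $\sqrt\zeta$. Therefore
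$$\mathbb E[\lambda_y(X)\lambda_z(X)]\ge a-\zeta-\sqrt\zeta .$$
One of the factors, say $y$, then has $\mathbb E[\lambda_y(X)^2]\ge a-\zeta-\sqrt\zeta$. Using $\max\{2\lambda-1,0\}\ge2\lambda^2-\lambda$ on $[0,1]$, we obtain
$$\mathbb E\,g_y(X)\ge a-\varepsilon-2\zeta-2\sqrt\zeta .$$
Since $a\ge\frac12+\delta$, comparison with Eq. (8) gives
$$\delta\le\varepsilon+2\zeta+2\sqrt\zeta+\frac{\eta+\sqrt\varepsilon}2\le\Big(\frac1{256}+\frac1{16}+\frac12+\frac1{256}+\frac1{16}\Big)\delta<\delta ,$$
which is a contradiction. ∎

The same spectral data also control frustration. Let $\bar\eta$ bound the modulus of all eigenvalues, other than the leading one, of every normalized orbital adjacency matrix. Then $\eta\le\bar\eta$.

**Corollary.** *Consider two-body antiferromagnets with couplings $J_{ij}\ge0$, not all zero, that are invariant under transitive groups with $\bar\eta\to0$ as $N\to\infty$. Then $\mathcal F\to1$, and every symmetric Kramers ground state has $\mathcal G\to1/2$.*

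*Proof:* The matrix $J/d$ is a convex combination of normalized orbital adjacency matrices. Equation (2) therefore gives $\mathcal F\ge(1-\bar\eta)/(1+\bar\eta)$. The statement about $\mathcal G$ is Theorem 3. ∎

### D. Fully frustrated and dilute Ising models

The next two families have no exchangeable spins in general. We need no knowledge of their ground configurations.

**The Paley model.** Let $Q\equiv1\pmod4$ be a prime power, and let $\chi$ be the quadratic character of $\mathbb F_Q$. Place spins on $\mathbb F_Q\cup\{\infty\}$, with couplings
$$J_{xy}=\chi(x-y),\qquad J_{\infty x}=1 .$$
This conference matrix satisfies $J^2=Q\,\mathbb 1$ [16]. By Eq. (2),
$$\mathcal F\ge\frac{\sqrt Q-1}{\sqrt Q+1}.$$

Translations preserve the couplings. So does $x\mapsto-1/x$, when accompanied by flipping the spins with $\chi(x)=-1$. The group generated by these maps makes all pairs equivalent, so $\eta=0$. The coordination number $Q$ is odd, so the state cooled from $|+\rangle^{\otimes N}$ is a Kramers state. Theorem 3 gives $\mathcal G\ge1/4$ at every size, and $\mathcal G\to1/2$.

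**Cyclotomic antiferromagnets.** Place spins on $\mathbb F_N$, with $N=2^r$. Let $S$ be a multiplicative subgroup of order $d$, which is necessarily odd. Set $J_{xy}=1$ if $x+y\in S$, and $J_{xy}=0$ otherwise.

The maps $x\mapsto sx+b$, with $s\in S$ and $b\in\mathbb F_N$, are symmetries. The nontrivial eigenvalues of their orbital graphs are Gauss periods, of modulus at most $\sqrt N$ [17]. Thus $\bar\eta\le\sqrt N/d$.

Whenever $d/\sqrt N\to\infty$, we obtain $\mathcal F\to1$ and, for the state cooled from $|+\rangle^{\otimes N}$, $\mathcal G\to1/2$. For example, $N=2^{3t}$ and $d=2^{2t}+2^t+1$ give a model in which each spin interacts with a vanishing fraction of the others.

### E. High frustration without genuine multipartite entanglement

For $N=2m\ge4$, consider
$$H=\sum_{i<j}\vec\sigma_i\cdot\vec\sigma_j+\sum_{k=1}^m\vec\sigma_{2k-1}\cdot\vec\sigma_{2k}.$$
All pairs interact antiferromagnetically, and all sites are equivalent. In the Ising limit $J_{\rm tot}=2m^2$ and $E_0=-2m$, so
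$$\mathcal F=\frac{m-1}{m+1}\to1 .$$

The first sum in $H$ is minimized by every total singlet. The second is minimized only by the product of singlets on the pairs $\{2k-1,2k\}$. That product is therefore the unique ground state, and every cooled state has $\mathcal G=0$.

Thus high frustration does not imply genuine multipartite entanglement, even when all sites are equivalent. Here one orbital graph is disconnected, so $\eta=1$.

The Kramers hypothesis cannot be omitted either. The W state has full permutation symmetry, but $\mathcal G=1/N$.

## VI. Conclusion

The largest Schmidt weights of a Kramers state, across all bipartitions, are bounded by one classical ensemble of dimer coverings. Combined with spatial symmetry, this extends the near-maximal entanglement observed in two frustrated gases to a general class of models. For antiferromagnets with a mixing symmetry, one spectral condition forces both high frustration and near-maximal GGM. Frustration by itself gives no such guarantee.

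Two questions remain open. The rate in Theorem 3 is logarithmic in $N$, and we do not know whether it can be improved to the $1/N$ rate of Theorem 2. Also, although Theorem 1 applies to Kramers states on any lattice, short-range lattices of fixed dimension have $\eta\to1$. Their GGM is therefore not determined by Theorem 3.
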